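# Volumes of splittable and relatively hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a graph of groups has a positive generalised Euler characteristic as soon as one vertex group is hyperbolic relative to subgroups that are not themselves relatively hyperbolic. This needs only mild conditions on the incident edge groups and on torsion. The splitting need not be acylindrical, and the vertex volume need not be bounded by the rank. We also remove the torsion-freeness and type F hypotheses from the finite index rigidity theorems of Lazarovich, Rahamim and Sisto.

## 1. Introduction

A *volume* on a group $G$ is an isomorphism-invariant real function on its finite index subgroups such that $\mathrm{Vol}(H)=[G:H]\,\mathrm{Vol}(G)$. A positive volume exists exactly when $G$ is *finite index rigid*, meaning that isomorphic finite index subgroups have equal index. An infinite finitely generated group is *NRH* if it is not hyperbolic relative to any family of proper subgroups.

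### Previous results

- Sykiotis [Sy] constructs a positive volume on a one-ended finitely generated group that has an acylindrical splitting over free abelian groups of bounded rank, provided that some vertex group has a positive volume $\varphi$. He requires $\varphi$ to be bounded by an affine function of the rank. Such a $\varphi$ vanishes on every group that maps onto $\mathbb Z$ with finitely generated kernel, including fibred hyperbolic 3-manifold groups.
- Lazarovich [La] proves that non-elementary hyperbolic groups are finite index rigid.
- Lazarovich, Rahamim and Sisto [LRS] prove the same for **torsion-free** non-cyclic groups that are hyperbolic relative to proper NRH subgroups **of type F**. Without the NRH hypothesis they treat isomorphisms that preserve the peripheral structure.
- Gupta and Lazarovich [GuL] prove it for free-by-cyclic groups with monodromy of infinite order.

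### New results

**Theorem A.** *Let $G$ be finitely presented, or finitely generated with a bound on the orders of its finite subgroups. Suppose that $G$ acts on a tree, and that some vertex, with stabiliser $A$, satisfies the following.*

1. *$A$ is finitely generated, is not virtually cyclic, and is hyperbolic relative to a finite, possibly empty, family of proper NRH subgroups.*
2. *The stabilisers of the edges at this vertex are finitely generated and are not acylindrically hyperbolic.*

*Then $G$ has a positive volume, so it is finite index rigid.*

Condition 2 holds for all finitely generated groups without non-abelian free subgroups. Nothing is assumed about acylindricity or about the other vertices and edges. For example, $A*_{\mathbb Z}B$ is finite index rigid whenever $A$ is non-elementary hyperbolic and $B$ is *any* finitely generated torsion-free group.

**Theorem B.** *Let $G$ be finitely generated, not virtually cyclic, and hyperbolic relative to a finite family of proper subgroups.*

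1. *If an isomorphism between finite index subgroups of $G$ preserves the induced peripheral structures, then the two subgroups have the same index.*
2. *If the peripheral subgroups are NRH, then $G$ is finite index rigid.*

Theorem B allows arbitrary torsion and infinitely presented peripheral subgroups. It contains the rigidity theorems of [La] and [LRS], and its proof does not use them.

Section 5 gives an application to endomorphisms. It also exhibits a right-angled Artin group that splits acylindrically over $\mathbb Z^3$ and has no positive volume.

**Scope.** I do not know whether the NRH hypothesis in Theorem B(2) is necessary. Theorem A covers vertex groups on which every volume allowed in [Sy] vanishes, but it does not formally contain the statement of [Sy] for an abstract $\varphi$. The polynomially growing case of [GuL] is not covered.

**Credit for ideas.** The plan of comparing a count of triangles with a compactly supported cohomology class is due to Lazarovich [La], building on work of Dunwoody, Delzant and Bestvina–Mess. I replace his bicombing and equivariant minimisation by a visual metric and a non-equivariant modification at one well-chosen base point. The relative Rips complex is a variant of those in [Da, MP]. The infimum defining the volume is Wall's. Summing volumes over vertices follows [Sy, GuL].

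## 2. Standard facts

Actions on trees are without inversions. A *structure* on a finitely generated group $G$ is a conjugation-invariant, possibly empty, set $\mathcal P$ of infinite proper subgroups, with finitely many conjugacy classes, such that $G$ is hyperbolic relative to representatives. A subgroup is *parabolic* if it lies in a member of $\mathcal P$. It is *elementary* if it is parabolic or virtually cyclic (possibly finite).

**(P1)** [DS, Hr, Os] Members of $\mathcal P$ are finitely generated, undistorted and self-normalising. Distinct members have finite intersection. If $H$ has finite index, then $\mathcal P_H=\{P\cap H:P\in\mathcal P\}$ is a structure on $H$. One may delete the virtually cyclic members, or add finitely many conjugacy classes of maximal two-ended non-parabolic subgroups. Non-elementary subgroups are acylindrically hyperbolic.

**(P2)** [Hr] Elementary subgroups and finitely generated undistorted subgroups are relatively quasiconvex. A relatively quasiconvex subgroup $E$ is hyperbolic relative to the infinite groups $E\cap P$, $P\in\mathcal P$. Hence an undistorted NRH subgroup is parabolic.

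**(L)** [Lü, PT] The first $\ell^2$-Betti number $\beta$ is finite for finitely generated groups, is multiplicative in the index, and is positive for groups with infinitely many ends. If a vertex of a $G$-tree has stabiliser $A$ and amenable incident edge stabilisers, then $\beta(G)\ge\beta(A)$. To see this, collapse the edges that miss the orbit of the vertex, apply Mayer–Vietoris, and use that $\beta$ vanishes on amenable groups.

## 3. Proof of Theorem B

### 3.1 The relative volume

A *model* for $(G,\mathcal P)$ is a contractible simplicial $G$-complex $L$ with finitely many orbits of simplices, whose vertex set is the disjoint union of a free $G$-set and the $G$-set $\mathcal P$.

By (P1), simplices of positive dimension have finite stabilisers. A vertex outside $\mathcal P$ lies in only finitely many simplices. Put
$$|L|=\sum_t\frac1{|G_t|},\qquad \kappa(G,\mathcal P)=\inf_L|L|,$$
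where $t$ runs over orbit representatives of triangles and $G_t$ is the setwise stabiliser.

For $K$ of finite index, identify $\mathcal P_K$ with $\mathcal P$ as a $K$-set. A model for $G$ is then a model for $K$, so
$$\kappa(K,\mathcal P_K)\le[G:K]\,\kappa(G,\mathcal P).\tag{1}$$

**Proposition 3.1.** *If $G$ is one-ended, then $(G,\mathcal P)$ has a model, and there is $c_0>0$ such that $\kappa(K,\mathcal P_K)\ge c_0[G:K]$ for every finite index subgroup $K$.*

*Proof of Theorem B from Proposition 3.1.* If $G$ is one-ended, define
$$\mathrm{vol}(G,\mathcal P)=\inf_{[G:K]<\infty}\frac{\kappa(K,\mathcal P_K)}{[G:K]}.$$
By (1), the infimum may be restricted to subgroups of any given finite index subgroup $H$. If $G$ has infinitely many ends, put $\mathrm{vol}(G,\mathcal P)=\beta(G)$. In both cases $\mathrm{vol}$ is an isomorphism invariant of pairs, and
$$0<\mathrm{vol}(G,\mathcal P)<\infty,\qquad \mathrm{vol}(H,\mathcal P_H)=[G:H]\,\mathrm{vol}(G,\mathcal P).\tag{2}$$
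This proves part 1.

For part 2, let $\phi:H\to K$ be an isomorphism of finite index subgroups. Being NRH passes to finite index subgroups [Dr]. By (P2), $\phi$ sends each member of $\mathcal P_H$ into a member of $\mathcal P_K$, and similarly for $\phi^{-1}$. Distinct members have finite intersection, so $\phi(\mathcal P_H)=\mathcal P_K$. Now apply part 1. ∎

For the rest of this section $G$ is one-ended.

**Lemma 3.2.** *Let $L$ be a model for a finite index subgroup $K$. Let $f$ be a function on its vertices whose value changes across only finitely many edges. Then $f$ is constant outside a finite set of vertices disjoint from $\mathcal P$.*

*Proof.* Edge stabilisers are finite. Translating a path between two vertices $u,v$ therefore shows that $f(ku)=f(kv)$ for all but finitely many $k\in K$.

Fix a vertex $v_0$. It follows that $k\mapsto f(kv_0)$ changes across only finitely many edges of a Cayley graph of $K$. Since $K$ is one-ended, this function equals a constant $\alpha$ for all but finitely many $k$. Hence, for every vertex $v$, we have $f(kv)=\alpha$ for all but finitely many $k$. The lemma follows because there are finitely many orbits of vertices, and vertices in $\mathcal P$ have infinite stabilisers. ∎

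### 3.2 The cusped space and a model

Let $X\supset G$ be the vertex set of the cusped graph of $(G,\mathcal P)$ [GM]. This graph is locally finite and hyperbolic.

Put $V=G\sqcup\mathcal P$. For $v\in G$ let $B_v=\{v\}$, and for $v\in\mathcal P$ let $B_v$ be the horoball stabilised by $v$. The following properties are standard.

- The sets $B_v$ cover $X$ and are uniformly quasiconvex. A bounded set meets only finitely many of them.
- If $u\ne v$, every path from $B_u$ to $B_v$ meets $G$.
- Each horoball has exactly one limit point, and distinct horoballs have distinct limit points. Along a geodesic ray to such a point, the distance to $G$ tends to infinity.

We thus regard $V$ as a subset of $\bar X=X\cup\partial X$.

Write $(x|y)$ for the Gromov product at $1\in G$. Fix $\delta$ with $(x|z)\ge\min\{(x|y),(y|z)\}-\delta$ for all $x,y,z\in X$. Since $X$ is proper and distinct $B_v$ share no limit point,
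$$\sup\{(x|y):x\in B_u,\ y\in B_v\}<\infty\qquad(u\ne v).\tag{3}$$

The usual chain construction [Vä, §5] gives a visual metric $\rho$ on $\bar X$. Put $\rho_g(x,y)=\rho(g^{-1}x,g^{-1}y)$. There are $a>0$ and $\Lambda\ge1$ such that, for $g\in G$, $x\neq y$ and any geodesic $[x,y]$,
$$\Lambda^{-1}e^{-a\,d(g,[x,y])}\le\rho_g(x,y)\le\Lambda e^{-a\,d(g,[x,y])}.\tag{4}$$
A geodesic with endpoints in $V$ meets each bounded neighbourhood of $G$ in a bounded set. Therefore
$$\{g\in G:\rho_g(u,v)\ge\eta\}\text{ is finite for all }u,v\in V\text{ and }\eta>0.\tag{5}$$

Choose an integer $\lambda\ge1$ such that every $B_v$ is $\lambda$-quasiconvex and each side of a geodesic pentagon lies within $\lambda$ of the union of the other sides. Put $m=2\lambda+1$. Let $Y$ be the flag complex on $V$ in which distinct $u,v$ are adjacent when $d(B_u,B_v)\le2m$.

For $C\subset X$, let $Y(C)$ be the full subcomplex on $\{v:B_v\cap C\ne\emptyset\}$. Call $C$ *star-shaped* if some $z\in C$ is joined to every point of $C$ by a geodesic in $C$.

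**Lemma 3.3.** *If $C$ is star-shaped, then $Y(C)$ is contractible. Moreover $Y$ is a model for $(G,\mathcal P)$.*

*Proof.* Put $h(v)=d(z,B_v)$. Let $S$ be a finite set of vertices of $Y(C)$, and let $v\in S$ maximise $h$. If $h(v)\le m$, then $S$ spans a simplex.

Otherwise choose $y\in B_v\cap C$ and a geodesic $[z,y]\subset C$. Let $p$ be its point at distance $h(v)-m$ from $z$. Then $d(p,B_v)\ge m$. We claim that $d(p,B_u)\le2m$ whenever $u\in S$ and $d(B_u,B_v)\le2m$.

Choose $x\in B_v$ and $b,q\in B_u$ with $d(x,b)\le2m$ and $d(z,q)=h(u)$. The point $p$ is within $\lambda$ of a point $p'$ on one of $[y,x]$, $[x,b]$, $[b,q]$, $[q,z]$.

- The first case is impossible, since $d(p,B_v)>2\lambda$.
- If $p'\in[x,b]$, then $d(x,p')\ge m-\lambda$, so $d(p,b)\le m+2\lambda$.
- If $p'\in[b,q]$, then $d(p,B_u)\le2\lambda$.
- If $p'\in[q,z]$, then $d(p',q)\le h(u)-h(v)+m+\lambda$, so $d(p,q)\le m+2\lambda$.

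This proves the claim. Choose $v'$ with $p\in B_{v'}$. Then $v'\in Y(C)$ and $h(v')<h(v)$. By the claim, replacing $v$ by $v'$ defines a map on the span of $S$ that is contiguous to the inclusion. It decreases $\sum_S h$. Iterating, we contract the span of $S$ in $Y(C)$. So $Y(C)$ is contractible, and in particular so is $Y=Y(X)$.

Each edge of $Y$ has a translate $uv$ such that $B_u$ and $B_v$ both meet the $2m$-ball about $1$. So there are finitely many orbits of edges.

Now let $uvw$ be a triangle. For each of its edges choose a point within $2m$ of both corresponding sets. By quasiconvexity, a centre of the geodesic triangle on these three points is uniformly close to each of $B_u,B_v,B_w$. By (3) it lies in a bounded set that depends only on $u$ and $v$. Thus only finitely many $w$ occur. Each edge therefore lies in finitely many simplices, and there are finitely many orbits of simplices. ∎

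### 3.3 A cocycle that vanishes on small simplices

We use oriented chains with rational coefficients. Let $\Sigma\supset Y$ be the complex of all finite subsets of $V$.

**Lemma 3.4.** *There are $n\ge2$, $\varepsilon\in(0,1)$ and an $n$-cocycle $\tilde c$ on $\Sigma$ such that:*

1. *$\tilde c$ vanishes on simplices of $\rho$-diameter at most $\varepsilon$;*
2. *$\tilde c|_Y$ is not the coboundary of a finitely supported cochain.*

*Proof.* Regard $\mathcal P$ as a $0$-dimensional subcomplex of $Y$. Then $C_*(Y,\mathcal P)$ is a bounded complex of finitely generated projective $\mathbb QG$-modules. It is not exact, because $Y$ is contractible and $\mathcal P$ is empty or infinite.

Its $\mathbb QG$-dual is the complex of finitely supported cochains vanishing on $\mathcal P$. If this dual were exact, it would be contractible, and by double duality so would $C_*(Y,\mathcal P)$. So the dual has non-zero cohomology in some degree $n$. Degree $0$ is excluded because $Y$ is connected and infinite. Degree $1$ is excluded by Lemma 3.2, applied to a primitive of a $1$-cocycle.

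We obtain a finitely supported $n$-cocycle $c$ on $Y$, with $n\ge2$, that is not the coboundary of a finitely supported cochain. It remains to extend it.

For $C\subset X$ put $D(C)=\inf\{(x|y):x,y\in C\}$. Every simplex in the support of $c$ has two distinct vertices. So by (3) there is $R$ such that $c$ vanishes on $Y(C)$ whenever $D(C)\ge R$.

Let $J(C)$ be the union of all geodesics with endpoints in $C$. If $p\in[x,y]$, then $(p|x)\ge(x|y)$. Hence $D(J(C))\ge D(C)-2\delta$.

By (4), we may choose $\varepsilon$ so small that every $C\subset X$ with at least two points and $\rho$-diameter at most $3\varepsilon$ satisfies $D(C)\ge R+2n\delta$. Put $z_v=v$ for $v\in G$. For $v\in\mathcal P$ choose $z_v\in B_v\setminus G$ with $\rho(z_v,v)\le\varepsilon$. The points $z_v$ are distinct.

Define star-shaped sets $C(\sigma)$, for $\sigma\in\Sigma$, by induction on dimension. Set $C(v)=\{z_v\}$. For larger $\sigma$, form $C(\sigma)$ by joining one point of $\bigcup_{\tau\subsetneq\sigma}C(\tau)$ to all points of that union by geodesics. Then $C(\tau)\subset C(\sigma)$ for $\tau\subset\sigma$, and
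$$C(\sigma)\subset J^{\dim\sigma}(\{z_v:v\in\sigma\}).$$

By Lemma 3.3, $\sigma\mapsto Y(C(\sigma))$ is an acyclic carrier. It carries the identity on $Y$, since $Y(C(\sigma))$ is full and contains the vertices of $\sigma$. So the identity extends to a chain map $f:C_*(\Sigma)\to C_*(Y)$ with this carrier.

Put $\tilde c=c\circ f$, so that $\tilde c|_Y=c$. If an $n$-simplex $\sigma$ has diameter at most $\varepsilon$, then $D(C(\sigma))\ge R$, so $\tilde c(\sigma)=0$. ∎

Now fix a finite index subgroup $K$ and a model $L$ for $(K,\mathcal P_K)$. Choose a $K$-equivariant map $\Phi:L^{(0)}\to V$ that is the identity on $\mathcal P$. Note that $\varepsilon$ does not depend on $K$, $L$ or $\Phi$.

**Lemma 3.5.** *Let $g\in G$. Suppose that $\Phi':L^{(0)}\to V$ agrees with $\Phi$ outside a finite set of vertices disjoint from $\mathcal P$. Then $\rho_g(\Phi'u,\Phi'v)>\varepsilon$ for some edge $uv$ of $L$.*

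*Proof.* Suppose not. Both maps extend to simplicial maps $L\to\Sigma$. The cocycle $\gamma=g\tilde c$ vanishes on simplices of $\rho_g$-diameter at most $\varepsilon$, so $\Phi'^*\gamma=0$.

Order the vertices of $L$. The prism homotopy between $\Phi$ and $\Phi'$ vanishes on each simplex where the two maps agree, hence on all but finitely many simplices. Thus $\Phi^*\gamma=db$, where $b$ is a finitely supported $(n-1)$-cochain and $d$ is the coboundary.

The group $K$ acts freely on $V\setminus\mathcal P$, and $C_i(Y)$ is $\mathbb QK$-projective for $i\ge1$. Since $L$ is contractible, there is a $K$-equivariant augmentation-preserving chain map $\psi:C_*(Y)\to C_*(L)$ that fixes $\mathcal P$. Since $\Sigma$ is contractible, there is likewise a $K$-equivariant chain homotopy $h$, zero on $\mathcal P$, with
$$\iota-\Phi_*\psi=\partial h+h\partial,$$
where $\iota:C_*(Y)\to C_*(\Sigma)$ is the inclusion. Therefore
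$$\gamma|_Y=d(b\circ\psi+\gamma\circ h).$$

Fix an $(n-1)$-simplex $\sigma$ of $Y$. We have $b(k\psi\sigma)=0$ for all but finitely many $k\in K$, because $(n-1)$-simplices of $L$ have finite stabilisers. We have $\gamma(kh\sigma)=0$ for all but finitely many $k$ by (5). There are finitely many $K$-orbits of such $\sigma$, so $b\circ\psi+\gamma\circ h$ is finitely supported. Translating by $g^{-1}$ contradicts Lemma 3.4(2). ∎

### 3.4 Counting triangles

Let $t$ be a triple in $\bar X$ with pairwise $\rho_g$-distances $\ell_1\ge\ell_2\ge\ell_3$. Put $\theta_g(t)=\ell_3$ if $\ell_1\ge\varepsilon/2$, and $\theta_g(t)=0$ otherwise.

**Lemma 3.6.** *There is $M$ such that $\sum_{g\in G}\theta_g(t)\le M$ for every triple $t$.*

*Proof.* We may assume that $t=(u,v,w)$ consists of distinct points. By tree approximation [CDP, Ch. 8], a geodesic triangle on $t$ maps to a tripod, with possibly infinite legs, changing distances by at most a uniform constant $\mu$. Each side maps into the two corresponding legs.

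If $\theta_g(t)>0$, then by (4) the point $g$ is within $r=a^{-1}\log(2\Lambda/\varepsilon)$ of a point of the triangle. Suppose that this point maps to the leg of $u$, at a distance in $[j,j+1)$ from the centre. Then $d(g,[v,w])\ge j-\mu-r$, so
$$\theta_g(t)\le\rho_g(v,w)\le\Lambda e^{-a(j-\mu-r)}.$$
For a fixed leg and a fixed $j$, all such $g$ are within $2r+\mu+1$ of each other. Their number is therefore at most the size of the ball of that radius about $1$. Summing over the three legs and over $j\ge0$ gives the bound. ∎

Define $E(g)=\sum_t\theta_g(\Phi t)$, where the sum is over all triangles of $L$.

**Lemma 3.7.** *For every $g\in G$ we have $E(g)\ge\varepsilon/2$.*

*Proof.* Suppose that $E(g)<\varepsilon/2$. Give each edge $uv$ of $L$ the length $\rho_g(\Phi u,\Phi v)$.

For a triangle with $\ell_1\ge\varepsilon/2$, the interval $[\ell_2,\ell_1)$ has length at most $\ell_3$. These intervals have total length at most $E(g)$, so some $s\in[\varepsilon/2,\varepsilon]$ lies in none of them. Call an edge *long* if its length exceeds $s$, and *short* otherwise. By (5) there are finitely many long edges.

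If a triangle $t$ has $\ell_1>s$, then $\ell_2>s$ by the choice of $s$, while $\ell_3\le E(g)<s$. So each triangle has zero or two long edges. In the second case its short edge has length $\theta_g(\Phi t)$.

Since $L$ is simply connected, the following holds.

$(*)$ If a set of edges contains an even number of sides of every triangle, then every closed edge path traverses it an even number of times.

Apply Lemma 3.2 to the function that sends a vertex to its component in the graph of short edges. One component $U$ contains $\mathcal P$ and all but finitely many vertices. Every edge leaving $U$ is long. By $(*)$, every edge with both ends in $U$ is short.

Let $F$ be a component of the subgraph of $L^{(1)}$ induced on the vertices outside $U$. Let $S_F$ be the set of edges from $F$ to $U$. Every triangle has zero or two sides in $S_F$.

Consider the equivalence relation on $S_F$ generated by lying in a common triangle. Each class satisfies the hypothesis of $(*)$. Any two edges of $S_F$ can be completed to a closed path by paths inside $F$ and inside $U$. So there is only one class.

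Two edges of $S_F$ in a common triangle $t$ either have the same end in $U$, or their ends in $U$ are joined by the short side of $t$. A shortest chain between two edges of $S_F$ uses no triangle twice. Hence the $\Phi$-images of the $U$-ends of $S_F$ form a set of $\rho_g$-diameter at most $E(g)$.

Let $\Phi'$ equal $\Phi$ on $U$, and let it send each $F$ to one point of the corresponding set. Under $\Phi'$, edges inside $U$ have length at most $s$, edges inside $F$ have length $0$, and edges of $S_F$ have length at most $E(g)$. All lengths are at most $\varepsilon$, contradicting Lemma 3.5. ∎

*Proof of Proposition 3.1.* Lemma 3.3 provides a model. Since $\theta_{kg}(kt)=\theta_g(t)$, Lemmas 3.7 and 3.6 give
$$\frac\varepsilon2[G:K]\le\sum_{Kg\in K\backslash G}E(g)=\sum_{t}\frac1{|K_t|}\sum_{g\in G}\theta_g(\Phi t)\le M|L|,$$
where $t$ runs over $K$-orbit representatives of triangles of $L$. Take $c_0=\varepsilon/(2M)$. ∎

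## 4. Proof of Theorem A

The group $G$ turns out to be relatively hyperbolic, but we have no control over its peripheral subgroups, and isomorphisms need not preserve them. We therefore extract a canonical family of JSJ vertex groups from all structures at once.

If $\beta(G)>0$, then $\beta$ is the required volume. So assume that $\beta(G)=0$. By (L), $G$ is one-ended. In this section, structures on $G$ and on its finite index subgroups are required to have no virtually cyclic members.

### 4.1 Structures and their trees

Say that $\mathcal Q'$ *refines* $\mathcal Q$ if each member of $\mathcal Q'$ lies in a member of $\mathcal Q$. The next lemma is essentially standard.

**Lemma 4.1.** *Any two structures have a common refinement. Every structure on a finite index subgroup $H$ is refined by $\mathcal Q_H$ for some structure $\mathcal Q$ on $G$.*

*Proof.* Let $\mathcal P$ and $\mathcal Q$ be structures. By (P1) and (P2), each $P\in\mathcal P$ is hyperbolic relative to its infinite intersections with members of $\mathcal Q$. Relative hyperbolicity is transitive [DS, Cor. 1.14]. So the groups $P\cap Q$ that are not virtually cyclic form a common refinement.

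Now let $\mathcal S$ be a structure on $H$, and let $N$ be the normal core of $H$ in $G$. Applying this construction to the finitely many $G$-conjugates of $\mathcal S_N$ gives a $G$-invariant structure on $N$. Let $\mathcal Q$ consist of the normalisers in $G$ of its members. Each normaliser contains the corresponding member with finite index.

The peripheral cosets of the two families correspond bijectively, at uniformly bounded Hausdorff distance. Relative hyperbolicity is equivalent to being asymptotically tree-graded with respect to these cosets, and that property is a quasi-isometry invariant [DS]. So $\mathcal Q$ is a structure on $G$.

For $Q\in\mathcal Q$, the infinite group $Q\cap N$ lies in some $S\in\mathcal S$. The group $Q\cap H$ normalises it, so $Q\cap H\le S$ by (P1). ∎

A *$\mathcal Q$-tree* is a $G$-tree with elementary edge stabilisers in which all members of $\mathcal Q$ are elliptic. Let $T(\mathcal Q)$ be the canonical JSJ tree of cylinders. It is a minimal $\mathcal Q$-tree, possibly a point, with infinite edge stabilisers. We use the following results.

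**(J1)** [GL1, Cor. 9.20; GL2, §3] Each edge of $T(\mathcal Q)$ joins a vertex with non-elementary stabiliser to one with maximal elementary stabiliser. Segments of length $3$ have finite stabilisers. Non-elementary vertex groups are finitely generated and relatively quasiconvex. Each is either *rigid*, meaning elliptic in every $\mathcal Q$-tree, or quadratically hanging with finite fibre.

**(J2)** [HH, Thm. 1.1 and Cor. 1.2] The tree $T(\mathcal Q)$ is determined functorially by the topology of the Bowditch boundary. So, for $H$ of finite index, $T(\mathcal Q_H)$ is $T(\mathcal Q)$ with the restricted action.

**(J3)** Let $G$ be one-ended, and either finitely presented [De] or finitely generated with finite subgroups of bounded order [We]. Then there is a bound on the number of vertex orbits in a minimal reduced $G$-tree whose segments of length $3$ have finite stabilisers.

**(J4)** [HH, §5; BW, Lemma 4.9] If a finitely generated relatively hyperbolic group is a finite graph of groups with finitely generated, relatively quasiconvex edge groups, then its vertex groups are relatively quasiconvex.

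A non-elementary quadratically hanging vertex group with finite fibre has $\beta>0$, and its incident edge groups are virtually cyclic. By (L), no such vertex occurs. Thus all non-elementary vertex groups are rigid.

It follows that **every vertex group of $T(\mathcal Q)$ is elliptic in every $\mathcal Q$-tree**. Indeed, the only case left to check is a two-ended vertex group. Such a group contains an edge group with finite index, and that edge group lies in a rigid group.

### 4.2 Tame vertices

Call a subgroup of $G$ *persistent* if it is elementary for every structure on $G$. Call a non-elementary vertex group $R$ of $T(\mathcal Q)$ *tame* if $R\cap Q$ is persistent for every $Q\in\mathcal Q$. Let $\mathcal R(\mathcal Q)$ be the set of tame vertex groups.

**Lemma 4.2.** *There is a structure $\mathcal Q_0$ on $G$ with $\mathcal R(\mathcal Q_0)\ne\emptyset$.*

*Proof.* Let $T$ be the given tree and $v$ the given vertex. The stabilisers of the edges at $v$ are elementary in $A$ by (P1), so $A$ fixes only $v$. We may therefore assume that $T$ is minimal. It then has finitely many orbits of edges, and its edge stabilisers are infinite. After collapsing and subdividing edges, we may assume that every edge has exactly one endpoint in $Gv$.

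Enlarge the given peripheral family of $A$ by the maximal two-ended subgroups containing the non-parabolic edge groups at $v$. Let $\mathcal E$ be the resulting $A$-invariant family. By (P1), $A$ is hyperbolic relative to $\mathcal E$. Each edge group at $v$ lies in a unique member of $\mathcal E$.

*The members of $\mathcal E$ are persistent.* This is clear for the two-ended members. Let $\mathcal Q$ be any structure on $G$. The edge groups of $T$ are $\mathcal Q$-elementary by (P1), so $A$ is relatively quasiconvex by (J4). Hence $A$ is hyperbolic relative to the infinite groups $A\cap Q$. An NRH member of $\mathcal E$ is undistorted in $A$, so by (P2) it lies in one of these groups.

*Construction of $\mathcal Q_0$.* At each vertex $gv$, fold together the edges whose stabilisers lie in the same member of $g\mathcal Eg^{-1}$. Attach a new terminal edge for each unused member. This gives a $G$-tree $T'$ whose edges at $gv$ correspond equivariantly and bijectively to the members of $g\mathcal Eg^{-1}$.

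Replace the star of each $gv$ by a copy of the coned-off Cayley graph of $(A,\mathcal E)$, with cone points at the neighbours of $gv$. These copies meet in single vertices, in the pattern of a tree. So the resulting graph is connected, fine and hyperbolic. The group $G$ acts on it with finite edge stabilisers and finitely many orbits of edges.

By Bowditch's criterion (see [Hr]), $G$ is hyperbolic relative to the stabilisers of the vertices of $T'$ outside $Gv$. These are proper subgroups, since $A$ fixes only $v$. Let $\mathcal Q_0$ consist of those that are not virtually cyclic. Then $T'$ is a $\mathcal Q_0$-tree.

Let $R$ be a non-elementary vertex group of $T(\mathcal Q_0)$. It fixes a vertex $x$ of $T'$, and $x\in Gv$ because $R$ is non-elementary. Each $Q\in\mathcal Q_0$ fixes a different vertex, so $R\cap Q$ fixes an edge at $x$. Thus $R\cap Q$ lies in a conjugate of a member of $\mathcal E$, and is persistent. ∎

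**Lemma 4.3.** *If $\mathcal Q'$ refines $\mathcal Q$, then $\mathcal R(\mathcal Q)\subset\mathcal R(\mathcal Q')$.*

*Proof.* Let $R\in\mathcal R(\mathcal Q)$ be the stabiliser of a vertex $x$. Let $S$ be the minimal tree obtained from $T(\mathcal Q)$ by collapsing the edges that miss $Gx$. In $S$, the vertex $x$ still has stabiliser $R$, and it is the only vertex fixed by $R$.

By tameness, the edge groups of $S$ are persistent. So $S$ is a $\mathcal Q'$-tree, and all vertex groups of $T(\mathcal Q')$ are elliptic in it. Hence there is an equivariant map $T(\mathcal Q')\to S$ sending edges to possibly degenerate segments. It is onto because $S$ is minimal.

Every edge group $E$ of $S$ is elliptic in $T(\mathcal Q')$. If $E$ is not virtually cyclic, then it is $\mathcal Q'$-parabolic by persistence. If $E$ is virtually cyclic, choose an edge of $T(\mathcal Q')$ whose image covers the given edge of $S$. Its stabiliser is an infinite subgroup of $E$, so it has finite index in $E$, and $E$ is elliptic.

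We may therefore refine $S$ at $x$ using the action of $R$ on $T(\mathcal Q')$. Call the result $\hat S$. Its edge groups are $\mathcal Q$-elementary.

Each $Q\in\mathcal Q$ is elliptic in $\hat S$. This is clear if $Q$ fixes a vertex of $S$ outside $Gx$. Otherwise $Q$ lies in a conjugate of $R$ and is persistent. It is not virtually cyclic, so it is $\mathcal Q'$-parabolic, and hence elliptic in $T(\mathcal Q')$ and in $\hat S$.

Thus $\hat S$ is a $\mathcal Q$-tree. By rigidity $R$ is elliptic in $\hat S$, and therefore in $T(\mathcal Q')$.

Let $R'\supset R$ be a vertex group of $T(\mathcal Q')$. It fixes a vertex of $S$, which must be $x$. So $R'=R$. This group is non-elementary and tame for $\mathcal Q'$, because $\mathcal Q'$ refines $\mathcal Q$. ∎

### 4.3 The volume

Put $\mathcal R(G)=\bigcup_{\mathcal Q}\mathcal R(\mathcal Q)$. This set is defined in terms of the abstract group $G$. It is non-empty by Lemma 4.2, and the union is directed by Lemmas 4.1 and 4.3.

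Reduce $T(\mathcal Q)$ by repeatedly collapsing non-loop edges of the quotient graph whose group equals that of an endpoint. Edge groups are elementary, so this never merges two non-elementary vertices. Segments of length $3$ still have finite stabilisers. By (J3), the number of conjugacy classes in $\mathcal R(\mathcal Q)$ is bounded independently of $\mathcal Q$.

Consequently $\mathcal R(G)$ has finitely many conjugacy classes, and it equals $\mathcal R(\mathcal Q)$ for all sufficiently fine $\mathcal Q$.

For $R\in\mathcal R(G)$, let $\mathcal P(R)$ consist of the maximal elements among the subgroups of $R$ that are persistent in $G$ and not virtually cyclic. If $R\in\mathcal R(\mathcal Q)$, these are exactly the groups $R\cap Q$ that are not virtually cyclic. So $\mathcal P(R)$ is a structure on $R$, by (J1), (P1) and (P2). Define
$$\mathrm{Vol}(G)=\sum_{R\in\mathcal R(G)/G}\mathrm{vol}(R,\mathcal P(R)).$$
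By (2), this isomorphism invariant is positive and finite.

The same definitions and finiteness argument apply to a finite index subgroup $H$. By Lemma 4.1, a subgroup $E\le G$ is persistent in $G$ if and only if $E\cap H$ is persistent in $H$. By the same lemma we can choose $\mathcal Q$ so that both $\mathcal R(G)=\mathcal R(\mathcal Q)$ and $\mathcal R(H)=\mathcal R(\mathcal Q_H)$.

By (J2), the tame vertices for $G$ and for $H$ then form the same set $Z$. For $z\in Z$, the structure $\mathcal P(H_z)$ is induced by $\mathcal P(G_z)$. Distinct vertices of $Z$ have distinct stabilisers, so conjugacy classes of tame groups correspond to orbits in $Z$.

For each $G$-orbit $O\subset Z$, the double coset formula gives $\sum_{z\in O/H}[G_z:H_z]=[G:H]$. Together with (2) this yields
$$\mathrm{Vol}(H)=\sum_{z\in Z/H}[G_z:H_z]\,\mathrm{vol}(G_z,\mathcal P(G_z))=[G:H]\,\mathrm{Vol}(G).$$
This proves Theorem A. ∎

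## 5. An application and an example

**Corollary 5.1.** *Let $G$ be as in Theorem A or Theorem B(2). Suppose that $G$ is residually finite and has no non-trivial finite normal subgroup. Then every endomorphism $f$ of $G$ with image of finite index is an automorphism.*

*Proof.* Hirshon [Hi] proved that such an endomorphism of a finitely generated residually finite group is injective on $f^k(G)$ for some $k$. This subgroup has finite index, so $\ker f$ is finite, and hence trivial. Thus $f(G)\cong G$, and finite index rigidity gives $f(G)=G$. ∎

**Example 5.2.** Let $\Gamma$ be a triangle $xyw$ with two pendant edges $xp$ and $yq$. Let $G$ be its right-angled Artin group. Then $G$ has isomorphic subgroups of indices $2$ and $4$.

We use the well-known doubling construction. In a right-angled Artin group, consider the map to $\mathbb Z/2$ that sends one generator $v$ to $1$ and the others to $0$. Its kernel is the right-angled Artin group on two copies of the graph glued along the closed star of $v$. This follows by applying Bass–Serre theory to the splitting over the link of $v$.

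Doubling $\Gamma$ at $w$ gives a triangle with two pendant edges at $x$ and two at $y$. Doubling $\Gamma$ at $x$ duplicates only $q$, and doubling the result at $y$ duplicates only $p$. This gives the same graph, now at index $4$.

The example has two consequences.

First, the one-ended group $G$ splits as
$$\langle x,y,w,p\rangle*_{\mathbb Z^3}\langle x,y,w,q\rangle .$$
The vertex groups are $\langle x\rangle\times(\mathbb Z^2*\mathbb Z)$ and $\langle y\rangle\times(\mathbb Z^2*\mathbb Z)$. A segment of length $3$ has stabiliser conjugate to $\langle x\rangle\cap\langle y\rangle=1$, so the splitting is acylindrical. Hence the hypothesis on a vertex group cannot be dropped from Theorem A or from Sykiotis's theorem. Also, Theorem B(2) does not extend to acylindrically hyperbolic groups.

Second, $G=\langle p,x,y,q\rangle*_{\mathbb Z^2}\mathbb Z^3$. The first factor is the right-angled Artin group on a path with four vertices. It is free-by-cyclic with monodromy of infinite order, so it is finite index rigid by [GuL]. Hence condition 1 of Theorem A cannot be weakened to "$A$ has a positive volume".
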